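# Solving h-p finite element systems on anisotropic simplicial meshes in nearly linear work using parallel computers

Claude

*Autonomous unpublished manuscript*

## Abstract

Solutions of elliptic problems on polyhedra are singular at vertices and edges. Exponential accuracy therefore calls for polynomials of high degree $p$ on elements of very large aspect ratio, and the resulting linear systems are hard to precondition.

We consider continuous elements of total degree $p$ on an arbitrary simplicial mesh, in any dimension, that satisfies the maximum angle condition. We prove a stability theorem which reduces the stiffness matrix to $O(\log 2p)$ sparse graph Laplacians. The condition number of the preconditioned system is bounded independently of $p$, of the number, sizes and aspect ratios of the elements, of the boundary conditions, and of arbitrary jumps in the diffusion and reaction coefficients.

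A system of size $N$ is thereby solved to relative accuracy $\varepsilon$ in $O(N\log^5N\log(1/\varepsilon))$ arithmetic operations and parallel time $O(\log^3N\log(1/\varepsilon))$, set-up included. For mixed problems on polyhedra with the usual weighted analytic regularity, an error $e^{-bL}$ costs $O(L^6\log^5L)$ operations and parallel time $O(L\log^3L)$.

## 1. Introduction

On a polyhedron, the $h$-$p$ method uses $L$ layers of geometrical refinement and a degree proportional to $L$. It reaches an error $e^{-bL}$ with $O(L^5)$ unknowns [2]. The elements along an edge then have aspect ratios exponentially large in $L$. To profit fully from the small number of unknowns, one needs a solver whose cost per unknown is insensitive both to the degree and to the aspect ratio.

### 1.1 Review of existing work

Husain [1] developed a nonconforming least-squares spectral element method for this problem, with an element-by-element preconditioner. The condition number bound is $O(\log^2L)$ for Dirichlet problems but $O(L^4)$ for mixed ones. The running times on $O(L^2)$ processors are $O(L^5\log L)$ and $O(L^7)$, and improving the mixed case is left as future work.

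On hexahedra, high order matrices are spectrally equivalent to low order matrices on the Gauss–Lobatto grid (Orszag [3], Canuto [4]). Toselli and Vasseur [5] proved polylogarithmic bounds for substructuring on anisotropic hexahedral boundary layer meshes. Both results rest on the tensor product structure.

Much less is known on tetrahedra, even shape-regular ones. Schwarz methods give bounds uniform in $p$ but leave large local problems to be solved [6, 7]. Ainsworth and Jiang [8] precondition the mass matrix. Brubeck, Farrell, Kirby and Parker [9] solve the stiffness system with $O(p^6)$ operations per tetrahedron. They record that no solver on simplices is known to reach the hexahedral cost of $O(p^{d+1})$ operations and $O(p^d)$ storage. Pazner [10] proves a low order equivalence for spaces built from collapsed coordinates on triangles. The experiments in [11] show low order preconditioners on simplices deteriorating as $p$ grows.

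For fixed degree and well-shaped elements, Boman, Hendrickson and Vavasis [12] reduced finite element systems to graph Laplacians. These can be solved in nearly linear time (Spielman and Teng [13]), also in parallel [14].

### 1.2 Results and outline

Let $\mathcal T$ be a conforming simplicial mesh of a bounded connected polyhedral domain $\Omega\subset\mathbb R^d$, $d\ge2$. Let $\Gamma^{[0]}$ be a union of closed boundary facets. Let $V_p$ be the space of continuous piecewise polynomials of total degree at most $p$ that vanish on $\Gamma^{[0]}$. Consider
$$\mathcal A(u)=\sum_{K\in\mathcal T}\int_K\big(\rho_K|\nabla u|^2+\tau_Ku^2\big),\qquad \rho_K>0,\quad \tau_K\ge0, \tag{1.1}$$
where $\Gamma^{[0]}\neq\emptyset$ or some $\tau_K>0$. Let $A$ be its matrix in the Bernstein basis of $V_p$. Put $N=p^d\,\#\mathcal T$, which is comparable to $\dim V_p$ when $p>d$.

The mesh enters only through a number $\Lambda\ge1$ such that every element, with vertices $x_i$ and edge lengths $\ell_{ij}=|x_i-x_j|$, satisfies
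$$|\xi|^2\le\Lambda\sum_{i<j}\ell_{ij}^{-2}\big(\xi\cdot(x_i-x_j)\big)^2\qquad\text{for all }\xi\in\mathbb R^d. \tag{1.2}$$
For $d=2,3$, a bound on $\Lambda$ is the maximum angle condition [15, 16]. It does not restrict aspect ratios, the sizes of neighbouring elements, or the number of elements at a vertex.

**Theorem 1.1.** *In the following statements all constants depend only on $d$.*

*(a) There are $O(\log2p)$ matrices $A_n$, each a graph Laplacian plus a nonnegative diagonal with $O(N)$ nonzero entries, and element-local maps $P_n$, such that $B=\sum_nP_nA_n^{-1}P_n^T$ satisfies $\kappa(BA)\le C\Lambda$.*

*(b) There is a randomized algorithm which, given the mesh, the coefficients, a vector $f$ and $\varepsilon<1/2$, returns with high probability a vector $\tilde u$ with $\|\tilde u-A^{-1}f\|_A\le\varepsilon\|A^{-1}f\|_A$. It uses*
$$O\big(\sqrt\Lambda\,N\log^5N\,\log(1/\varepsilon)\big)\ \text{operations}\quad\text{and depth}\quad O\big(\sqrt\Lambda\,\log^3N\,\log(1/\varepsilon)\big).$$

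Operations are counted in exact real arithmetic, with elementary functions allowed in the set-up. Depth is the parallel time with enough processors.

Condition (1.2) is already necessary for the *linear* element stiffness matrices to be equivalent to graph Laplacians. Indeed, suppose that $\sum w_{ij}(\xi\cdot(x_i-x_j))^2$, with $w_{ij}\ge0$, lies between $|\xi|^2/\Lambda$ and $|\xi|^2$. Taking $\xi=x_i-x_j$ gives $w_{ij}\le\ell_{ij}^{-2}$, and (1.2) follows. The theorem says that no further condition is needed for any $p$.

There are two difficulties.

* The thinnest extension of a trace into a simplex by a polynomial of degree $p$ has a width between $p^{-2}$ and $p^{-1}$, depending on the degree of the trace (compare [8]). On a thin element this width determines the energy. We split $V_p$ into dyadic bands according to the distance from the top degree, and use one graph for each band.
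* Grids in collapsed coordinates must be aligned with the short edges, and they need not match between neighbours. We use all collapsed coordinate systems at once, averaged with the probabilities of a random hierarchical clustering of the vertices.

We draw on Jacobi polynomials on the simplex, including limiting parameters [17, 18], Derriennic's eigenvalues for the Bernstein–Durrmeyer operator [19], collapsed coordinates [20] and the fictitious space principle [21]. The random clustering is a variant of the Mondrian process [22].

Section 2 defines the preconditioner and states the stability theorem, which is proved in Section 3. Section 4 gives the algorithm and Section 5 applies it to polyhedra. Three technical lemmas are proved in the Appendix.

## 2. The Stability Theorem

### 2.1 Notation

Constants in $\lesssim$ and $\simeq$ depend only on $d$. A *face* $F$ is a subsimplex of $\mathcal T$ of any dimension $m$, $0\le m\le d$, and is identified with its set of vertices. Its barycentric coordinates are $\lambda_i$, and $\mathbb P_k(F)$ denotes the polynomials of degree at most $k$. The norm $\|\cdot\|_F$ is the $L^2$ norm for the uniform *probability* measure on $F$. Put
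$$\partial_{ij}=(x_i-x_j)\cdot\nabla,\qquad D_i=(x-x_i)\cdot\nabla,\qquad |v|_F^2=\sum_{\{i,j\}\subseteq F}\ell_{ij}^{-2}\|\partial_{ij}v\|_F^2 .$$

Let $\mathcal N$ be the set of powers of two in $[2p,16p^2]$. For $n\in\mathcal N$ define
$$\mathcal E(u)=\sum_K|K|\big(\rho_K|u|_K^2+\tau_K\|u\|_K^2\big),$$
$$\mathcal E_n(u)=\sum_K|K|\sum_{G\subseteq K}n^{\dim G-d}\big(\rho_K|u|_G^2+\tau_K\|u\|_G^2\big).$$
By (1.2),
$$\Lambda^{-1}\mathcal A\le\mathcal E\lesssim\mathcal A. \tag{2.1}$$
This is the only use of (1.2) in the proof of Theorem 1.1.

### 2.2 Trees, collapsed coordinates and graphs

A *tree* $t$ on $F$ is obtained by splitting the vertex set into two nonempty parts, and splitting again until single vertices remain. The sets of at least two vertices that occur are its *clusters*; there are $m$ of them. A cluster $c$ has parts $c',c''$ and diameter $\ell_c$. We write $c(i,j)$ for the smallest cluster containing $i$ and $j$, and $\lambda_E=\sum_{i\in E}\lambda_i$ for a set $E$ of vertices. Deleting the vertices outside $G\subseteq F$ gives a tree $t|G$.

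**Lemma 2.1.** *For every face $F$ there are numbers $\chi_t(F)\ge0$ with $\sum_t\chi_t(F)=1$, computable in $O(1)$ operations, such that*
$$\sum_{t:\ t|G=t'}\chi_t(F)=\chi_{t'}(G),\qquad \chi_t(F)\,\ell_{c(i,j)}\lesssim\ell_{ij}. \tag{2.2}$$

*Proof.* See Appendix A.1. ∎

A tree defines collapsed coordinates $s_c=\lambda_{c'}/\lambda_c$. Set $x_c=s_cx_{c'}+(1-s_c)x_{c''}$ recursively, starting from the vertices. Then $X_t(s)=x_F$ maps $[0,1]^m$ onto $F$, and
$$\partial X_t/\partial s_c=\lambda_c(x_{c'}-x_{c''}).$$
The probability measure on $F$ pulls back to $\omega\,ds$, where $\omega=m!\prod_c\lambda_c$.

Let $M\ge2$ be an integer depending only on $d$, to be fixed in Section 3.5, and let $q=Mp$. Place the points $\sin^2(\pi k/2q)$, $0\le k\le q$, on each axis of $[0,1]^m$. A point $y$ of this grid is mapped into the relative interior of a unique face $G\subseteq F$. We call the pair $(X_t(y),t|G)$ a *node*. There are $O(N)$ nodes in the mesh.

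Let $U$ be a function on the nodes that vanishes at those on $\Gamma^{[0]}$. We write $U(y)$ for its value at the node of $y$. The piecewise multilinear interpolant of these values is independent of $s_c$ wherever $\lambda_c=0$. It therefore defines a continuous function $I_tU$ on $F$, and $(I_tU)|_G=I_{t|G}U$. By (2.2), the formula
$$JU|_F=\sum_t\chi_t(F)\,I_tU$$
defines one continuous function on $\bar\Omega$, which vanishes on $\Gamma^{[0]}$. Conversely, $Su$ denotes the nodal values of a continuous function $u$.

For a grid cell $Q$ with centre $s_Q$, let $y$ run over its corners and $[y,y']\parallel c$ over its edges parallel to the $s_c$ axis. Define
$$\mathcal G_{F,t}(U)=\sum_Q|Q|\,\omega(s_Q)\sum_c\sum_{[y,y']\parallel c}\frac{|U(y)-U(y')|^2}{\ell_c^2\,\lambda_c(s_Q)^2\,|y-y'|^2},$$
$$\mathcal M_{F,t}(U)=\sum_Q|Q|\,\omega(s_Q)\sum_yU(y)^2,$$
$$\mathcal A_n(U)=\sum_K|K|\sum_{G\subseteq K}n^{\dim G-d}\sum_t\big(\rho_K\mathcal G_{G,t}(U)+\tau_K\mathcal M_{G,t}(U)\big). \tag{2.3}$$
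The matrix $A_n$ of $\mathcal A_n$ is a graph Laplacian plus a nonnegative diagonal, with $O(N)$ nonzero entries. It is positive definite, because the graph on all the nodes is connected and either $\Gamma^{[0]}\ne\emptyset$ or some $\tau_K>0$.

### 2.3 Jacobi multipliers

For $a=(a_i)_{i\in F}\ge0$ put
$$H_a=-\sum_{i<j}\lambda_i\lambda_j\partial_{ij}^2+\sum_ia_iD_i+\tfrac14(|a|-1)^2 .$$
This operator preserves $\mathbb P_k$. On $\mathbb P_k/\mathbb P_{k-1}$ it acts as $\nu^2$, where $\nu=k+(|a|-1)/2$. If all $a_i>0$, its eigenfunctions are the orthogonal polynomials for the weight $\prod\lambda_i^{a_i-1}$ [17].

For an integer vector $a\neq0$ the numbers $\nu^2$ are distinct. For $a=0$ only those of $k=0,1$ coincide, and $H_0=\frac14$ on $\mathbb P_1$. Thus $H_a$ is diagonalizable in all these cases.

For a smooth even function $f$, let $f[a]$ act as $f(\nu)$ on the eigenspace of $H_a$ for $\nu^2$. If $a\ge\mathbf 1=(1,\dots,1)$ and $f$ has compact support, then $f[a]$ extends to a bounded operator of finite rank on $L^2(F)$. Define the smooth even functions
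$$\mathsf Af(\nu)=\frac{f(\nu+\frac12)+f(\nu-\frac12)}2,\qquad \mathsf Wf(\nu)=\frac{f(\nu+\frac12)-f(\nu-\frac12)}{2\nu}.$$

**Lemma 2.2.** *Let $a\ge0$ be an integer vector. If $a$ vanishes outside $G\subseteq F$, then $f[a]$ commutes with restriction to $G$. An eigenfunction of $H_a$ for $\nu^2$ is a sum of eigenfunctions of $H_{a+e_i}$ for $(\nu\pm\frac12)^2$. Moreover, on polynomials,*
$$\partial_{ij}f[a]=f[a+e_i+e_j]\,\partial_{ij}, \tag{2.4}$$
$$f[a]=(\mathsf Af)[a+e_i]-(\mathsf Wf)[a+e_i]\big(D_i+\tfrac{|a|}2\big), \tag{2.5}$$
$$f[a+e_i]=(\mathsf Af)[a]+\big(D_i+\tfrac{|a|-1}2\big)(\mathsf Wf)[a], \tag{2.6}$$
$$f[a+e_j]-f[a+e_i]=(\mathsf Wf)[a+e_i+e_j]\,\partial_{ij}. \tag{2.7}$$

*Proof.* See Appendix A.2. ∎

In particular $f[0]$, applied element by element, preserves continuity and the boundary condition.

### 2.4 The transfer operators

Fix three functions in $C_c^\infty(\mathbb R)$:

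* $\psi$, supported in $(\frac12,2)$, with $\sum_{k\in\mathbb Z}\psi(2^{-k}z)=1$ for $z>0$;
* $\varphi$, supported in $(0,\infty)$ and equal to $1$ on $[\frac12,2]$;
* $g$, equal to $1$ on $[-4^d,4^d]$.

For $n\in\mathcal N$ set
$$\psi_n(\nu)=\psi\Big(\frac{8(p^2-\nu^2)}n\Big),\qquad \varphi_n(\nu)=\varphi\Big(\frac{8(p^2-\nu^2)}n\Big),\qquad g_n(\nu)=g\Big(\frac{p^2-\nu^2}n\Big).$$
Then $\sum_{n\in\mathcal N}\psi_n[0]$ is the identity on $\mathbb P_p$, and $\varphi_n[0]$ maps every polynomial into $\mathbb P_p$.

For a tree $t$ put $a^t_i=2^{d-h_i}$, where $h_i$ is the number of clusters containing $i$. This is an integer vector with $a^t\ge\mathbf 1$ and $|a^t|=2^d$.

Let $w$ be continuous, with $w|_F\in H^1(F)$ for every face $F$. We define $R_nw$ in three steps.

1. On each face put $y_F=\varphi_n[0]\sum_t\chi_t(F)\,g_n[a^t](w|_F)\in\mathbb P_p(F)$.
2. Form the continuous piecewise polynomial $z=\sum_{|\alpha|=n}z_\alpha\binom n\alpha\lambda^\alpha$ of degree $n$. If $\alpha$ has support $F$, then $z_\alpha$ is the corresponding Bernstein coefficient of $y_F$, written in degree $n$.
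3. Put $R_nw=\varphi_n[0]z$.

The restriction of $R_nw$ to a face depends only on the restriction of $w$ to that face. Hence $P_n=R_nJ$ maps nodal functions into $V_p$. The polynomial $z$ has degree up to $16p^2$, but the algorithm never expands it.

**Theorem 2.3 (stability).** *For a suitable $M=M(d)$, on every simplicial mesh and for every $u\in V_p$,*
$$\mathcal E(u)\simeq\min\Big\{\sum_{n\in\mathcal N}\mathcal A_n(U_n):\ \sum_{n\in\mathcal N}P_nU_n=u\Big\}.$$

By Lagrange multipliers the minimum equals $u^TB^{-1}u$. Together with (2.1), this gives Theorem 1.1(a).

## 3. Proof of the Stability Theorem

### 3.1 Estimates for multipliers

Call $f$ *adapted* to $n$ if $f(\nu)=\Phi(\nu^2)$, where $\Phi$ is smooth on $[0,\infty)$, is supported in $|z-p^2|\le Cn$, and satisfies $|\Phi^{(k)}|\le C_kn^{-k}$. The functions $\psi_n,\varphi_n,g_n$ are adapted.

If $f$ is adapted, then so are $\mathsf Af$ and $n\mathsf Wf$, with larger constants. To see this, write
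$$\mathsf Af=\tfrac12\sum_\pm\Phi(\nu^2+\tfrac14\pm\nu),\qquad \mathsf Wf=\tfrac12\int_{-1}^1\Phi'(\nu^2+\tfrac14+s\nu)\,ds .$$
Both have the form $\Theta(z,\nu)$ with $z=\nu^2$ and $\Theta$ even in its second argument. The derivative $d/dz$ acts as $\partial_1+\nu^{-1}\partial_2$, and $\nu^{-1}\partial_2\Theta=\int_0^1\partial_2^2\Theta(z,s\nu)\,ds$. So each derivative gains a factor $1/n$. The support grows by $O(p)=O(n)$.

Let $Q_k$ be the $L^2(F)$ projection onto $\mathbb P_k\ominus\mathbb P_{k-1}$. If $f$ is adapted, then $f[\mathbf 1]=\sum f(k+m/2)Q_k$ involves only degrees in an interval
$$\mathcal K=\{k\ge0:\ |k-p|\le Cn/p\}.$$

**Lemma 3.1.** *Let $b=0$ or $b=e_i+e_j$ with $i\ne j$.*

*(i) If $f,h$ are adapted and $a\ge\mathbf 1$ is an integer vector with $|a|\le2^d+2$, then $\|f[b]h[a]w\|_F\lesssim\|w\|_F$ for $w\in L^2(F)$.*

*(ii) For $v\in\mathbb P_p(F)$ and arbitrary polynomials $v_n$,*
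$$\sum_n\|\psi_n[b]v\|_F^2\lesssim\|v\|_F^2,\qquad \Big\|\sum_n\varphi_n[b]v_n\Big\|_F^2\lesssim\sum_n\|\varphi_n[b]v_n\|_F^2 .$$

*Proof.* Use (2.5) to raise $b$ to $\mathbf 1$, and (2.6) to lower $a$ to $\mathbf 1$. This gives
$$f[b]=\sum n^{-r}\tilde f[\mathbf 1]D_{i_1}\cdots D_{i_r},\qquad h[a]=\sum n^{-r}D_{i_1}\cdots D_{i_r}\tilde h[\mathbf 1]. \tag{3.1}$$
Each sum has $O(1)$ terms, with $0\le r\lesssim1$ and adapted functions $\tilde f,\tilde h$ that vary from term to term.

The operator $D_i$ preserves $\mathbb P_l$, and $Q_lD_iQ_l=lQ_l$. For $m\ge1$ the divergence theorem shows that the mean of $D_iv+mv$ over $F$ is $m$ times the mean of $v$ over $F\setminus i$. Let $v=Q_lv$ and $v'=Q_kv'$ with $k<l$. Applying this identity to $v^2$ and to $vv'$ gives
$$m\|v\|_{F\setminus i}^2=(2l+m)\|v\|_F^2,\qquad \langle D_iv,v'\rangle_F=m\langle v,v'\rangle_{F\setminus i}.$$
Therefore, and trivially when $m=0$,
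$$\|Q_kD_iQ_l\|\le2l+m\quad(k\le l),\qquad Q_kD_iQ_l=0\quad(k>l). \tag{3.2}$$

(i) By (3.1), $f[b]h[a]$ is a sum of terms $n^{-r}\tilde f[\mathbf 1]D_{i_1}\cdots D_{i_r}\tilde h[\mathbf 1]$. The $D_i$ are triangular and $\mathcal K$ is an interval. So $Q_{\mathcal K}=\sum_{k\in\mathcal K}Q_k$ may be inserted between all the factors. By (3.2), $\|Q_{\mathcal K}D_iQ_{\mathcal K}\|\lesssim p\,\#\mathcal K\lesssim n$, which proves (i).

(ii) On the support of $\varphi_n$ we have $p-|\nu|\simeq n/p$. The range of $\varphi_n[b]$ lies in $\mathbb P_p$. By Lemma 2.2, an eigenfunction of $H_b$ for $\nu^2$ has components $Q_k$ only for $\big|k-|\nu|\big|\le d+1$. Hence $Q_k\varphi_n[b]$ and $Q_k\psi_n[b]$ vanish unless
$$1\le p+1-k\simeq n/p. \tag{3.3}$$
Each $k$ satisfies (3.3) for $O(1)$ values of $n$. This gives the second inequality.

Let $k$ satisfy (3.3), and let $k\le l\le p$ and $r\ge1$. Summing over the intermediate degrees in (3.2) gives
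$$n^{-r}\|Q_kD_{i_1}\cdots D_{i_r}Q_l\|\lesssim(p/n)^r(p+1-k)^{r-1}\lesssim(p+1-k)^{-1}.$$
Thus, by (3.1),
$$\|Q_k\psi_n[b]v\|_F\lesssim\|Q_kv\|_F+\frac1{p+1-k}\sum_{l=k}^p\|Q_lv\|_F .$$
The first inequality follows from Hardy's inequality for sequences. ∎

### 3.2 Estimates for Bernstein coefficients

Put $\mu=\prod_{j=0}^{p-1}\frac{n-j}{n+1+j}$. For $r\in\{n-1,n\}$ and $v=\sum_{|\alpha|=r}v_\alpha\binom r\alpha\lambda^\alpha$ on $F$, define
$$[v]_{F,r}^2=\mu\,n^{-\dim F}\sum_\alpha v_\alpha^2 .$$
Restriction to a face only discards coefficients, so
$$n^{\dim G-\dim F}[v]_{G,r}^2\le[v]_{F,r}^2\qquad(G\subseteq F). \tag{3.4}$$

**Lemma 3.2.** *Let $f$ be adapted and let $b$ be as in Lemma 3.1. Then*
$$[v]_{F,r}\lesssim\|v\|_F\quad(v\in\mathbb P_p),\qquad \|f[b]v\|_F\lesssim[v]_{F,r}\quad(v\in\mathbb P_r).$$

*Proof.* Let $\mathsf B$ map Bernstein coefficients to the polynomial, and give the coefficients the normalized counting measure. Then $\mathsf B\mathsf B^*$ is the Bernstein–Durrmeyer operator. By [19] it equals $\sum_{k\le r}\mu_kQ_k$, where
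$$\mu_k=\prod_{j=0}^{k-1}\frac{r-j}{r+m+1+j}.$$
Consequently
$$[v]_{F,r}^2\simeq\sum_{k\le r}(\mu/\mu_k)\|Q_kv\|_F^2 .$$
The $\mu_k$ decrease. Since $n\ge2p$, we have $\mu_p\simeq\mu$ and $\mu_k/\mu_{k+1}\le1+Cp/n$ for $k<p$. It follows that $\mu_k\gtrsim\mu$ for $k\le p$, and that $\mu_k\lesssim\mu$ for $k\ge p-Cn/p$. This proves the first estimate. It also gives $\|\tilde f[\mathbf 1]v\|_F\lesssim[v]_{F,r}$ for adapted $\tilde f$.

The Bernstein coefficients of $D_iv$ are $\sum_j\alpha_j(v_\alpha-v_{\alpha-e_j+e_i})$. Hence $[D_iv]_{F,r}\lesssim n[v]_{F,r}$, and (3.1) gives the second estimate. ∎

### 3.3 Estimates for the transfer operators

Let $\mathbb B_n(K)$ be the sum of the eigenspaces of $H_0$ with $8(p^2-\nu^2)/n\in[\frac12,2]$. It contains the range of $\psi_n[0]$.

**Lemma 3.3.** *On every element $K$,*
$$|R_nw|_K^2\lesssim\sum_{G\subseteq K}n^{\dim G-d}|w|_G^2 . \tag{3.5}$$
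*If $w|_K\in\mathbb B_n(K)$, then $R_nw=w$ on $K$ and*
$$\sum_{G\subseteq K}n^{\dim G-d}|w|_G^2\lesssim|w|_K^2. \tag{3.6}$$
*Both estimates also hold with $\|\cdot\|$ in place of $|\cdot|$.*

*Proof.* Fix an edge $\{i,j\}$ of $K$ and a face $G\subseteq K$ containing it.

*Derivatives along the face.* Identity (2.4) for $g_n[a^t]$ extends to $H^1(G)$ by density. With $b=e_i+e_j$ it gives
$$\partial_{ij}y_G=\sum_t\chi_t(G)\,\varphi_n[b]\,g_n[a^t+b]\,\partial_{ij}w .$$
By Lemmas 3.2 and 3.1(i),
$$[\partial_{ij}y_G]_{G,n-1}\lesssim\|\partial_{ij}w\|_G\le\ell_{ij}|w|_G. \tag{3.7}$$

*The mismatch with a subface.* Let $l\in\{i,j\}$, let $t$ be a tree on $G$, and put $t'=t|(G\setminus l)$. Extend $a^{t'}$ by zero at $l$. Deleting $l$ doubles $a_k$ at the other vertices $k$ of the smallest cluster containing $l$, and changes nothing else. That cluster lies in $c(i,j)$.

Thus $a^{t'}$ is obtained from $a^t$ by at most $2^d$ moves, each of which transfers one unit from $l$ to a vertex $k\in c(i,j)$. Apply (2.7) to each move, and use that $g_n[a^{t'}]$ commutes with restriction to $G\setminus l$. For polynomial $w$ this gives
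$$g_n[a^{t'}](w|_{G\setminus l})-(g_n[a^t]w)|_{G\setminus l}=\sum_{\text{moves}}\big((\mathsf Wg_n)[a']\,\partial_{lk}w\big)\big|_{G\setminus l},$$
where each $a'\ge\mathbf 1$ and $|a'|=2^d+1$. Both sides are continuous on $H^1(G)$, so the identity holds for our $w$.

Multiply by $\chi_t(G)$, sum over $t$ and apply $\varphi_n[0]$. By the first part of (2.2),
$$y_{G\setminus l}-y_G|_{G\setminus l}=n^{-1}\delta_{G,l}|_{G\setminus l}, \tag{3.8}$$
where
$$\delta_{G,l}=\sum_t\chi_t(G)\sum_{\text{moves}}\varphi_n[0]\,(n\mathsf Wg_n)[a']\,\partial_{lk}w\ \in\mathbb P_p(G).$$
Lemmas 3.2 and 3.1(i) and the second part of (2.2) yield
$$[\delta_{G,l}]_{G,n}\lesssim\sum_t\chi_t(G)\,\ell_{c(i,j)}|w|_G\lesssim\ell_{ij}|w|_G. \tag{3.9}$$

*Summation.* By (2.4) and Lemma 3.2,
$$\|\partial_{ij}R_nw\|_K^2\lesssim[\partial_{ij}z]_{K,n-1}^2=\mu\,n^{2-d}\sum_{|\beta|=n-1}(z_{\beta+e_i}-z_{\beta+e_j})^2 .$$
Group the $\beta$ according to $G=\operatorname{supp}\beta\cup\{i,j\}$. The support of $\beta+e_i$ is $G$ or $G\setminus j$. By (3.8), $z_{\beta+e_i}$ is the corresponding coefficient of $y_G$ in the first case, and of $y_G+n^{-1}\delta_{G,j}$ in the second. The same holds with $i$ and $j$ exchanged. Hence
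$$\|\partial_{ij}R_nw\|_K^2\lesssim\sum_{G\ni i,j}n^{\dim G-d}\Big([\partial_{ij}y_G]_{G,n-1}^2+[\delta_{G,i}]_{G,n}^2+[\delta_{G,j}]_{G,n}^2\Big).$$
Now (3.7) and (3.9) give (3.5). For the $L^2$ version, the same two lemmas give
$$\|R_nw\|_K^2\lesssim[z]_{K,n}^2\le\sum_Gn^{\dim G-d}[y_G]_{G,n}^2\lesssim\sum_Gn^{\dim G-d}\|w\|_G^2 .$$

*Functions in the band.* Let $w|_K\in\mathbb B_n(K)$. By Lemma 2.2, passing from $H_0$ to $H_{a^t}$ changes $|\nu|$ by at most $2^{d-1}$. The new values satisfy $|p^2-\nu^2|\le4^dn$, so $g_n[a^t]w=w$ on every face of $K$. Hence $y_G=w|_G$, and $z=R_nw=w$ on $K$.

Finally, $\partial_{ij}w=\varphi_n[e_i+e_j]\partial_{ij}w$ on every face $G\ni i,j$. By Lemma 3.2 and (3.4),
$$n^{\dim G-d}\|\partial_{ij}w\|_G^2\lesssim n^{\dim G-d}[\partial_{ij}w]_{G,n-1}^2\le[\partial_{ij}w]_{K,n-1}^2\lesssim\|\partial_{ij}w\|_K^2 .$$
This is (3.6). Its $L^2$ version follows in the same way from $w=\varphi_n[0]w$. ∎

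### 3.4 Estimates for the graphs

Let $\varpi=s^\alpha(1-s)^\beta$ with integers $-1\le\alpha,\beta\le d$. Call a function *admissible* if it vanishes at each endpoint of $[0,1]$ where the exponent is $-1$. Let $I$ denote piecewise linear interpolation on the one-dimensional grid, and $\bar I$ cellwise averaging.

**Lemma 3.4.** *(i) On a grid cell $[y,y']$ with midpoint $\bar y$, admissible linear functions satisfy*
$$\int_y^{y'}v^2\varpi\simeq(y'-y)\,\varpi(\bar y)\big(v(y)^2+v(y')^2\big).$$

*(ii) Admissible polynomials of degree at most $p$ satisfy $\|v-Iv\|_{L^2(\varpi)}\lesssim M^{-1}\|v\|_{L^2(\varpi)}$. If $\alpha,\beta\ge0$, the same holds for $\bar I$.*

*The constants do not depend on $M$.*

*Proof.* See Appendix A.3. ∎

**Lemma 3.5.** *The function $JU$ belongs to $H^1(F)$ on every face. For $u\in V_p$, with constants independent of $M$,*
$$\mathcal E_n(JU)\lesssim\mathcal A_n(U),\qquad \mathcal A_n(Su)\lesssim\mathcal E_n(u),\qquad \mathcal E_n(u-JSu)\lesssim M^{-2}\mathcal E_n(u).$$

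*Proof.* Fix $F$ and $t$. Put $Z_c=(x_{c'}-x_{c''})\cdot\nabla$ and $|v|_t^2=\sum_c\ell_c^{-2}\|Z_cv\|_F^2$.

The vector $x_{c'}-x_{c''}$ is a convex combination of edge vectors within $c$, so $|v|_t\lesssim|v|_F$. Conversely, telescoping along the tree writes $x_i-x_j$ as a combination of the vectors $x_{e'}-x_{e''}$, over clusters $e\subseteq c(i,j)$, with coefficients in $[-1,1]$. So $\|\partial_{ij}v\|_F\lesssim\ell_{c(i,j)}|v|_t$. With (2.2) we obtain
$$\chi_t(F)\,|v|_F\lesssim|v|_t\lesssim|v|_F. \tag{3.10}$$

In collapsed coordinates,
$$\|Z_cv\|_F^2=\int_{[0,1]^m}|\partial_{s_c}(v\circ X_t)|^2\,\omega\lambda_c^{-2}\,ds .$$
The weight is a product of weights $\varpi$. The exponent of $s_e$ is $\#e'-1$, reduced by $2$ if $c\subseteq e'$, and similarly for $1-s_e$. An exponent is negative only if $c$ is a part of $e$ with two vertices. It then equals $-1$, and $\partial_{s_c}(v\circ X_t)$ vanishes at that endpoint because $\lambda_c$ does. The exponents in the variable $s_c$ are nonnegative.

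Taking tensor products in Lemma 3.4(i) gives
$$|I_tU|_t^2\simeq\mathcal G_{F,t}(U),\qquad \|I_tU\|_F^2\simeq\mathcal M_{F,t}(U). \tag{3.11}$$
In particular $I_tU$, which is locally Lipschitz inside $F$, belongs to $H^1(F)$.

The polynomial $u\circ X_t$ has degree at most $p$ in each variable. The $s_c$ derivative of its interpolant is obtained from $\partial_{s_c}(u\circ X_t)$ by applying $\bar I$ in $s_c$ and $I$ in the other variables. Taking tensor products in Lemma 3.4(ii) gives
$$|u-I_tSu|_t\lesssim M^{-1}|u|_t,\qquad \|u-I_tSu\|_F\lesssim M^{-1}\|u\|_F. \tag{3.12}$$

By the triangle inequality and (3.10), $\big|\sum_t\chi_t(F)v_t\big|_F\lesssim\sum_t|v_t|_t$ for any functions $v_t$. Apply this to $v_t=I_tU$ and to $v_t=u-I_tSu$. The number of trees is bounded, so (3.10)–(3.12) give the three estimates on each face. Summing with the weights in (2.3) completes the proof. ∎

### 3.5 Proof of Theorem 2.3

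By (2.4) and Lemmas 3.1(ii) and 3.3, any functions $w_n$ in the domain of $R_n$ satisfy
$$\mathcal E\Big(\sum_nR_nw_n\Big)\lesssim\sum_n\mathcal E(R_nw_n)\lesssim\sum_n\mathcal E_n(w_n). \tag{3.13}$$
With $w_n=JU_n$, Lemma 3.5 gives $\mathcal E(\sum P_nU_n)\lesssim\sum\mathcal A_n(U_n)$. This is one half of the theorem.

For $v\in V_p$ put $v_n=\psi_n[0]v\in V_p$. Then $v=\sum v_n$ and $R_nv_n=v_n$. By (3.6) and Lemma 3.1(ii),
$$\sum_n\mathcal E_n(v_n)\lesssim\sum_n\mathcal E(v_n)\lesssim\mathcal E(v). \tag{3.14}$$
Define $Tv=\sum_nP_nSv_n$, so that $Tv-v=\sum_nR_n(JSv_n-v_n)$. By (3.13), Lemma 3.5 and (3.14),
$$\mathcal E(Tv-v)\le CM^{-2}\mathcal E(v),$$
where $C$ depends only on $d$. Fix $M$ with $CM^{-2}\le\frac14$. Then $T$ is invertible on $V_p$ and $\mathcal E(T^{-1}u)\le4\mathcal E(u)$.

Given $u$, take $v=T^{-1}u$ and $U_n=Sv_n$. Then $\sum P_nU_n=u$, and
$$\sum_n\mathcal A_n(U_n)\lesssim\sum_n\mathcal E_n(v_n)\lesssim\mathcal E(u).\qquad∎$$

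## 4. Solution Techniques on Parallel Computers

### 4.1 Computations on the elements

**Lemma 4.1.** *Each of $A$, $P_n$ and $P_n^T$ can be applied in $O(N\log^2N)$ operations and depth $O(\log^3N)$.*

*Proof.* For univariate polynomials of degree $r$, the following tasks take $O(r\log^2r)$ operations and depth $O(\log^2r)$ by fast Fourier transforms and product trees [23, 24]: multiplication, shift of the variable, evaluation at $O(r)$ points, and conversion to monomials from a basis with a three-term recurrence. Reversing a linear algorithm computes the transposed map at the same order of cost [24], and increases the depth by at most a logarithmic factor.

On a face of dimension $m$, store a polynomial of degree $r=O(p)$ as a homogeneous form in $\lambda$. A linear change of variables is a bounded product of scalings and shears, and a shear consists of $O(r^{m-1})$ univariate shifts. By the *moments* of $w$ we mean the numbers $\langle w,\lambda^\beta\rangle_F$, $|\beta|=r$. Each step below costs $O(r^m\log^2r)$.

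*(a) Moments of $\lambda_E^k\,y$, where $\deg y=O(p)$ and $k\le16p^2$.* With $\beta_E=\sum_{i\in E}\beta_i$, the Dirichlet integral gives
$$\langle\lambda_E^k,\lambda^\beta\rangle_F=\frac{m!\,\beta!}{(|\beta|+k+m)!}\cdot\frac{(\beta_E+\#E-1+k)!}{(\beta_E+\#E-1)!}.$$
The moments are an $m$-dimensional correlation of this array with the coefficients of $y$. The factorials are tabulated once, in $O(p^2)$ operations. The case $k=0$, applied to $u$ and its derivatives, yields the product with $A$.

*(b) Moments of $I_tU$.* We describe the transposed map, which integrates a form $y$ against the grid basis functions. Take a cluster $c=\{i,j\}$ and substitute $\lambda_i=s_c\lambda_c$, $\lambda_j=(1-s_c)\lambda_c$. This takes $O(r^{m-1})$ univariate shifts. Treat $c$ as one vertex and repeat, until $y\circ X_t$ is expanded in powers of $s$. Multiply by $\omega$. Then integrate against the hat functions one variable at a time, by evaluating a second antiderivative at the grid points and taking differences.

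*(c) The polynomial $f[\mathbf 1]w$ from the moments of $w$, for adapted $f$.* Number the vertices $0,\dots,m$, and put $\zeta_j=\lambda_0+\dots+\lambda_j$ and $s_j=\zeta_{j-1}/\zeta_j$. The range of $Q_k$ has the orthogonal basis [17]
$$\phi_\gamma=\prod_{j=1}^ms_j^{\gamma_1+\dots+\gamma_{j-1}}\,\pi_{\gamma_j}(s_j),\qquad|\gamma|=k.$$
Here $\pi_{\gamma_j}$ is the orthogonal polynomial of degree $\gamma_j$ on $[0,1]$ for the weight $s^{2(\gamma_1+\dots+\gamma_{j-1})+j-1}$. The norms of the $\phi_\gamma$ are explicit.

A combination of the $\phi_\gamma$ is expanded in powers of $s_m$, then $s_{m-1}$, and so on, by $O(r^{m-1})$ univariate conversions. Monomials in $\zeta$ are monomials in $s$, so a change of variables gives the form in $\lambda$. Call this map $\mathsf C$. Then $f[\mathbf 1]w$ is obtained from the moments by applying $\mathsf C^T$, a diagonal matrix, and $\mathsf C$.

*(d) Assembly.* By (3.1), steps (a)–(c) compute all the $y_G$. Write $y_G$ as a form of degree $p$, and let $y_{G,E}$ result from it by setting the variables outside $E$ to zero. Inclusion–exclusion selects the monomials of degree $n$ with support exactly $G$, so
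$$z|_K=\sum_{G\subseteq K}\ \sum_{\emptyset\neq E\subseteq G}(-1)^{\#(G\setminus E)}\,\lambda_E^{\,n-p}\,y_{G,E}.$$
These $O(1)$ terms have the form in (a), and keep it under a bounded number of operators $D_i$. Thus (3.1), (a) and (c) compute $\varphi_n[0]z$.

Summing over the elements gives the bound for $P_n$, and reversal gives it for $P_n^T$. ∎

### 4.2 Preconditioning

We use the following result of Sachdeva and Zhao [14, Lemma 3.2 and Theorems 3.9–3.10]. Let $\mathsf L$ be the Laplacian of a connected graph with $k$ edges and arbitrary positive weights. With high probability one can construct a linear operator that is spectrally equivalent to the pseudoinverse $\mathsf L^+$ within an absolute constant. Its construction, and each application, take $O(k\log^3k\log\log k)$ operations and depth $O(\log^2k\log\log k)$.

*Proof of Theorem 1.1(b).* Assemble the $A_n$. Adding one grounded node turns each into the Laplacian of a connected graph with $O(N)$ edges. The quoted result gives operators $W_n\simeq A_n^{-1}$. Then $\tilde B=\sum_nP_nW_nP_n^T$ is spectrally equivalent to $B$.

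By part (a), conjugate gradients preconditioned by $\tilde B$ need $O(\sqrt\Lambda\log(1/\varepsilon))$ steps. The $O(\log2p)$ terms of $\tilde B$ are applied in parallel. By Lemma 4.1, the set-up and each step take $O(N\log^5N)$ operations and depth $O(\log^3N)$. ∎

## 5. The Numerical Scheme and Error Estimates on Polyhedra

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron. Consider a second order problem with $u=0$ on $\Gamma^{[0]}$ and conormal boundary conditions elsewhere. As in [1], its bilinear form is bounded and coercive in $H^1$, but need not be symmetric. In this section constants may depend on the problem, but not on $L$.

### 5.1 The geometrical mesh

Triangulate $\Omega$ compatibly with $\Gamma^{[0]}$ and take the barycentric subdivision. In each resulting tetrahedron let $x_k$ be the vertex that is the barycentre of a $k$-dimensional face, and put
$$\varrho=1-\lambda_0,\qquad \sigma=(\lambda_2+\lambda_3)/\varrho,\qquad \theta=\lambda_3/(\lambda_2+\lambda_3).$$
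The vertices and edges of $\Omega$ lie in $\{\lambda_2+\lambda_3=0\}$.

Cut along the planes $\varrho=2^{-j}$ and $\sigma=2^{-k}$, $1\le j,k\le L$. The cell $(j,k)$, $0\le j,k\le L$, is the one with upper limits $\varrho=2^{-j}$ and $\sigma=2^{-k}$. It is convex and has volume of order $2^{-3j-2k}$. Triangulate the cells conformingly without new vertices, for instance by pulling the vertices in a global order. The mesh has $O(L^2)$ elements, with aspect ratios up to order $2^L$.

The constant $\Lambda$ is bounded independently of $L$. Indeed, each element has its vertices on two parallel planes $\varrho=\text{const}$ whose distance is comparable to its diameter. It has two nonparallel edges lying in these planes. Their directions come from a fixed finite set, because the cross-sections of the cells are homothetic to finitely many polygons. A third edge crosses the planes at an angle bounded below.

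### 5.2 Error estimates

We assume that the solution $u$ is continuous on $\bar\Omega$. We also assume that, for some $\gamma\in(0,1]$, in each tetrahedron of the barycentric subdivision,
$$|(\varrho\partial_\varrho)^{\alpha_1}(\sigma\partial_\sigma)^{\alpha_2}\partial_\theta^{\alpha_3}u|\le C^{|\alpha|+1}\alpha!\quad\text{for all }\alpha,\qquad |\sigma\partial_\sigma u|+|\partial_\theta u|\le C\sigma^\gamma. \tag{5.1}$$
These are differentiability estimates of the Babuška–Guo type used in [1, Section 2.2].

**Theorem 5.1.** *Assume (5.1). Let the coefficients and data be supplied as elementwise polynomials of degree $O(L)$, with uniform error $O(e^{-L})$. Then for large $L$ one can compute, with high probability, a function $u_L\in V_L$ with*
$$\|u-u_L\|_{H^1(\Omega)}\le Ce^{-bL},\qquad b>0,$$
*in $O(L^6\log^5L)$ operations and depth $O(L\log^3L)$.*

*Proof.* Take $p=L$ and choose $n\in\mathcal N\cap[4p^2,8p^2]$. Then $\mathbb P_{\lfloor p/2\rfloor}(K)\subseteq\mathbb B_n(K)$. For Lipschitz $w$, Lemma 3.3 and (1.2) give
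$$\|\nabla(w-R_nw)\|_{L^2(K)}\le C|K|^{1/2}\inf_{v\in\mathbb P_{\lfloor p/2\rfloor}}\|\nabla(w-v)\|_{L^\infty(K)}. \tag{5.2}$$

Obtain $w$ from $u$ by linear interpolation on $[0,2^{-L}]$ in each of the variables $\varrho$ and $\sigma$. Then $w$ is continuous, vanishes on $\Gamma^{[0]}$, and equals $u$ on the cells with $j,k<L$. Note that $u$ is constant on $\varrho=0$ and independent of $\theta$ on $\sigma=0$. So (5.1) gives
$$|\nabla u|\le C\varrho^{-1}\sigma^{\gamma-1},\qquad |\nabla w|\le C\max(\varrho,2^{-L})^{-1}\max(\sigma,2^{-L})^{\gamma-1}.$$
The volume element is proportional to $\varrho^2\sigma$. Hence on a cell with $j=L$ or $k=L$, both $\|\nabla(u-w)\|_{L^2}$ and the right side of (5.2) with $v=0$ are $O(2^{-j/2-\gamma k})$.

Every other cell becomes one fixed convex polytope in the affine coordinates $(2^j\varrho,\,2^{j+k}\lambda_2,\,2^{j+k}\lambda_3)$. By (5.1), $u$ is holomorphic and uniformly bounded on a fixed complex neighbourhood of that polytope. It is therefore approximated there, with its gradient, at a geometric rate by polynomials. So the right side of (5.2) is at most $C2^{-3j/2-k}\,2^{j+k}e^{-b'p}$ for some $b'>0$.

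Summing over the $O(L^2)$ elements gives $\|\nabla(u-R_nw)\|_{L^2(\Omega)}\le Ce^{-bL}$. By the Poincaré–Friedrichs inequality and the lemmas of Céa and Strang, the Galerkin solution for the supplied coefficients and data has $H^1$ error $Ce^{-bL}$.

Build $\tilde B$ with $\rho_K=\tau_K=1$. The Galerkin form is bounded and coercive in the norm of $\tilde B^{-1}$, uniformly in $L$. So Richardson iteration preconditioned by $\tilde B$, with a fixed small step, contracts at a uniform rate, and $O(L)$ steps suffice. The residuals are computed by polynomial multiplication and step (a) of Lemma 4.1. Since $N=O(L^5)$, the bounds follow. ∎

The rate $e^{-bN^{1/5}}$ is the classical one [2]; what is new is the cost. On $O(L^2)$ processors with shared memory the running time is $O(L^4\log^5L)$, for Dirichlet and mixed problems alike. The corresponding bounds for the least-squares method of [1] are $O(L^5\log L)$ and $O(L^7)$.

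## 6. Conclusions and Future Work

Whenever the linear element stiffness matrices of a simplicial mesh are equivalent to graph Laplacians, the system of any degree reduces to logarithmically many sparse graph Laplacians. For fixed relative accuracy, the work is optimal up to logarithms and the parallel time is polylogarithmic.

The condition number bound is independent of the basis, but the operation counts assume exact arithmetic. The transforms of Section 4.1 pass through monomials, and floating point use would require stable replacements. We have not estimated the constants, including $M$, and we report no computations. The theorem covers a uniform degree on conforming simplicial meshes. Variable degrees, hanging nodes and meshes that mix element types remain to be treated.

## Appendix

### A.1 Proof of Lemma 2.1

Let hyperplanes orthogonal to the coordinate axes arrive as a Poisson process, with unit intensity in position and time for each axis. Split the vertex set of $F$ by the first hyperplane that separates two of its points, and split each part in the same way. Let $\chi_t(F)$ be the probability of obtaining $t$. The tree obtained for $G\subseteq F$ is the restriction of the one obtained for $F$. This gives the first part of (2.2).

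The set $\mathcal H_{ij}$ of hyperplanes separating $x_i$ from $x_j$ has measure $|x_i-x_j|_1$. Let $T_{ij}$ be the first arrival time in this set. Fix $t$ and a vertex $k\ne i$ of $c(i,j)$. If $t$ is obtained, then $T_{ij}\le T_{ik}$. Hence
$$\chi_t(F)\le\Pr(T_{ij}\le T_{ik})=\frac{|\mathcal H_{ij}|}{|\mathcal H_{ij}\cup\mathcal H_{ik}|}\le\frac{|x_i-x_j|_1}{|x_i-x_k|_1}.$$
Taking $k$ farthest from $i$ gives $\chi_t(F)\ell_{c(i,j)}\le2\sqrt d\,\ell_{ij}$.

The coordinates of the vertices of $F$ cut the axes into at most $d^2$ bounded intervals. The tree depends only on the order in which these are first hit. The probability of an order is a product of ratios of sums of their lengths. So $\chi_t(F)$ is computed deterministically in $O(1)$ operations. ∎

### A.2 Proof of Lemma 2.2

If $a$ vanishes outside $G$, every term of $H_a$ that involves a vertex outside $G$ vanishes on $G$. So $H_a$, and hence $f[a]$, commutes with restriction to $G$.

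Suppose first that $a$ is real and positive, and write $\lambda^{a-\mathbf 1}=\prod\lambda_l^{a_l-1}$. Let $v\in\mathbb P_k$ be orthogonal to $\mathbb P_{k-1}$ for this weight. For $y\in\mathbb P_{k-2}$,
$$\int_F(\partial_{ij}v)\,y\,\lambda_i\lambda_j\lambda^{a-\mathbf 1}=-\int_Fv\,\partial_{ij}\big(y\,\lambda_i\lambda_j\lambda^{a-\mathbf 1}\big)=0,\qquad \int_Fv\,y\,\lambda_i\lambda^{a-\mathbf 1}=0 .$$
The first relation gives
$$\partial_{ij}H_a=H_{a+e_i+e_j}\partial_{ij}. \tag{A.1}$$

Put $X=H_{a+e_i}$ and $Y=H_a$. Let $\Pi'_\xi$ and $\Pi_\nu$ be their spectral projections for the eigenvalues $\xi^2$ and $\nu^2$. The second relation says that $\Pi'_\xi\Pi_\nu=0$ unless $\xi^2=(\nu\pm\frac12)^2$. Now
$$\big(\xi^2-(\nu+\tfrac12)^2\big)\big(\xi^2-(\nu-\tfrac12)^2\big)=(\xi^2-\nu^2)^2-\tfrac12(\xi^2+\nu^2)+\tfrac1{16}.$$
So, for diagonalizable $X$ and $Y$, this property is equivalent to
$$X^2-2XY+Y^2-\tfrac12(X+Y)+\tfrac1{16}=0. \tag{A.2}$$
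Identities (A.1) and (A.2) are polynomial in $a$, so they hold for all $a\ge0$. This proves (2.4) and the statement about eigenfunctions.

If $\xi^2=(\nu\pm\frac12)^2$ and $f$ is even, then direct substitution shows that
$$f(\nu)=\mathsf Af(\xi)-\mathsf Wf(\xi)\,(\xi^2-\nu^2+\tfrac14),\qquad f(\xi)=\mathsf Af(\nu)+(\xi^2-\nu^2-\tfrac14)\,\mathsf Wf(\nu).$$
Multiply by $\Pi'_\xi\Pi_\nu$ and sum over the eigenvalues. Since $X-Y=D_i+|a|/2-\frac14$, this gives (2.5) and (2.6). Finally, subtract (2.6) for $i$ from (2.6) for $j$, and use $D_j-D_i=\partial_{ij}$ and (2.4). This gives (2.7). ∎

### A.3 Proof of Lemma 3.4

On a cell that touches neither endpoint, $s$ and $1-s$ vary by bounded factors, and the squared length of the cell is comparable to $q^{-2}s(1-s)$. The two end cells have length comparable to $q^{-2}$. Part (i) follows by scaling each cell to $[0,1]$ and using equivalence of norms in finite dimension.

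For (ii), expansion in Jacobi polynomials gives
$$\int_0^1|v'|^2s(1-s)\varpi\le p(p+\alpha+\beta+1)\int_0^1v^2\varpi$$
for real $\alpha,\beta>-1$. For admissible $v$ we may let an exponent decrease to $-1$. By iteration,
$$\int_0^1|v^{(r)}|^2\big(s(1-s)\big)^r\varpi\lesssim p^{2r}\int_0^1v^2\varpi,\qquad 1\le r\le d+4 .$$
Since $q=Mp$, it suffices to prove on each cell $\Delta$ that
$$\int_\Delta|v-Iv|^2\varpi\lesssim\sum_{r=1}^{d+4}q^{-2r}\int_\Delta|v^{(r)}|^2\big(s(1-s)\big)^r\varpi, \tag{A.3}$$
and likewise for $\bar I$. On an interior cell this is Poincaré's inequality, and only $r=1$ is needed.

Scale the end cell at $0$ to $[0,1]$; the other end is symmetric. For $\gamma\ge0$, Hardy's inequality gives
$$\int_0^1h^2s^\gamma\le C_\gamma\int_0^1(h^2+h'^2)s^{\gamma+2}.$$
Apply it repeatedly, starting from $v'$ and $v''$. This yields
$$\sup|v'|^2\lesssim\int_0^1\big(|v'|^2+|v''|^2\big)\lesssim\sum_{r=1}^{d+4}\int_0^1|v^{(r)}|^2s^{2d+4}\le\sum_{r=1}^{d+4}\int_0^1|v^{(r)}|^2s^{r+\alpha}.$$
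Moreover $|v-Iv|\le2s\sup|v'|$ and $|v-\bar Iv|\le\sup|v'|$. The first bound is square integrable against $s^\alpha$ for $\alpha\ge-1$, and the second for $\alpha\ge0$. Scaling back gives (A.3). ∎
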